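\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Iwf}{\mathcal{I}}
\newcommand{\Fwf}{\mathcal{F}}
\newcommand{\Hwf}{\mathcal{H}}
\newcommand{\Ewf}{\mathcal{E}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\MAwf}{\mathcal{MA}}
\newcommand{\NAwf}{\mathcal{NA}}
\newcommand{\EAwf}{\mathcal{EA}}
\newcommand{\SNwf}{\mathcal{SN}}
\newcommand{\SMwf}{\mathcal{SM}}
\newcommand{\Gor}{\mathbb{G}}
\newcommand{\Lor}{\mathbb{L}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Sor}{\mathbb{S}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\frestr}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\set}[2]{\{#1 \colon #2\}}
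\newcommand{\seq}[2]{\langle #1 \colon #2\rangle}
\DeclareMathOperator{\Lb}{Lb}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\suc}{succ}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\newtheorem{corolario}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\title[The Borel conjecture for additive ideals]{The Borel conjecture for additive ideals:\\ Kronecker sets and permitted sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

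\begin{document}

\begin{abstract}
We prove the consistency with ZFC of the following statement: for every uncountable subset $X$ of the circle or of the Cantor group, there is a Kronecker set $K$ such that $X+K$ does not have measure zero. This is a Borel conjecture for many additive ideals at once, since it makes the $\Iwf$-additive sets countable for every family $\Iwf$ of null sets that contains the Kronecker sets. In particular, it is consistent that all permitted sets are countable, so the classical theorem of Arbault and Erd\H{o}s on absolutely convergent trigonometric series cannot be extended in ZFC to any uncountable set.

Our model also satisfies the dual Borel conjecture and $\cov(\Ewf)=\aleph_2$. Hence the Borel conjecture and its dual, taken together, do not imply the Borel conjecture for the sets that can be translated away from every $F_\sigma$ null set.
\end{abstract}

\maketitle

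\section{Introduction}\label{s:intro}

Recent work of Cardona, Mej\'ia and Rivera-Madrid~\cite{CMR24,CMR25} examines the cardinal characteristics of the meager-additive and null-additive ideals. In~\cite{CMR25}, the first of these is presented as the intersection of a directed scheme of ideals $\Mwf_I$, indexed by interval partitions. One question precedes any such analysis of an additive ideal: does it have uncountable members at all? For the two ideals just mentioned, Laver's theorem shows that ZFC cannot produce any. That theorem does not reach the additive classes that come from harmonic analysis, whose members need not have strong measure zero.

In this paper we answer the question, in a single model, for every family of null sets that contains the Kronecker sets.

\begin{notation}\label{nt}
The following conventions are used throughout.
\begin{enumerate}[label=\normalfont(\arabic*)]
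\item $\Gor$ is either the circle $\Tor=\mathbb{R}/\mathbb{Z}$ or the Cantor group $\cantor$, and $\Lb$ is its Haar probability measure. For $s\in\Tor$, $\|s\|$ is the distance from $s$ to $0$. $\Fin$ is the subgroup of eventually zero members of $\cantor$.
\item $\Nwf$, $\Mwf$ and $\SNwf$ are the ideals of null, meager and strong measure zero sets, and $\Ewf$ is the $\sigma$-ideal generated by the closed null sets. As usual, $\cov(\Ewf)$ is the least number of closed null sets covering $\cantor$, $\bfrak$ is the bounding number, and $\cfrak=2^{\aleph_0}$.
\item For $n<\omega$ we define a character $\chi_n\colon\Gor\to\Sor$. When $\Gor=\Tor$, let $\Sor:=\Tor$ and $\chi_n(x):=nx$. When $\Gor=\cantor$, let $\Sor:=\{0,\frac12\}\subseteq\Tor$ and $\chi_n(x):=\frac12\sum_i n_ix(i)$ modulo $1$, where $n=\sum_i n_i2^i$ is the binary expansion of $n$.
\item A compact $K\subseteq\Gor$ is a \emph{Dirichlet set} if $\chi_{n_k}\to0$ uniformly on $K$ for some increasing sequence $\seq{n_k}{k<\omega}$. It is a \emph{Kronecker set} if every continuous map $K\to\Sor$ is the uniform limit of such a sequence $\seq{\chi_{n_k}}{k<\omega}$.
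\end{enumerate}
\end{notation}

Kronecker sets are among the thinnest sets studied in harmonic analysis. They are Dirichlet sets, and every Dirichlet set lies in a subgroup $\set{x}{\chi_{n_k}(x)\to0}$, which is null by the Riemann--Lebesgue lemma.

\begin{definition}
Let $\Iwf$ be a family of subsets of $\Gor$, and let $X\subseteq\Gor$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $X$ is \emph{$\Iwf$-additive} if $X+A\in\Iwf$ for all $A\in\Iwf$. We write $\MAwf$, $\NAwf$ and $\EAwf$ for the classes given by $\Mwf$, $\Nwf$ and $\Ewf$.
\item $X$ is \emph{$\Iwf$-permitted} if $X\cup A\in\Iwf$ for all $A\in\Iwf$.
\item $X\in\Iwf^*$ if $X+A\neq\Gor$ for all $A\in\Iwf$. The members of $\SMwf:=\Nwf^*$ are called \emph{strongly meager}.
\item $X\in\langle\Ewf,\Mwf\rangle$ if $X+A$ is meager for all $A\in\Ewf$.
\end{enumerate}
\end{definition}

In $\cantor$ we have $\NAwf\subseteq\MAwf=\EAwf\subseteq\SNwf$, where the first inclusion is due to Shelah~\cite{She95} and the equality to Zindulka~\cite{Zin19}. The \emph{Borel conjecture} (BC) states that all members of $\SNwf$ are countable, and the \emph{dual Borel conjecture} (dBC) states the same for $\SMwf$. Their consistency was proved by Laver~\cite{Lav76} and Carlson~\cite{Car93}, respectively, and their joint consistency by Goldstern, Kellner, Shelah and Wohofsky~\cite{GKSW14}.

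Permitted sets were introduced by Arbault~\cite{Arb52} for the first of the four families below.

\begin{definition}\label{def:thin}
Let $A\subseteq\Tor$. Here $\seq{n_k}{k<\omega}$ ranges over increasing sequences of natural numbers.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $A$ is an \emph{N-set}, or a \emph{set of absolute convergence}, if there are $r_n\geq0$ such that $\sum_{n\geq1}r_n=\infty$ and $\sum_{n\geq1}r_n\|nx\|<\infty$ for all $x\in A$.
\item $A$ is an \emph{Arbault set} if, for some $\langle n_k\rangle$, $\|n_kx\|\to0$ for all $x\in A$.
\item $A$ is an \emph{$\mathrm{N}_0$-set} if, for some $\langle n_k\rangle$, $\sum_k\|n_kx\|<\infty$ for all $x\in A$.
\item $A$ is \emph{pseudo-Dirichlet} if, for some $\langle n_k\rangle$ and some $\varepsilon_k\to0$, each $x\in A$ satisfies $\|n_kx\|\leq\varepsilon_k$ for all but finitely many $k$.
\end{enumerate}
\end{definition}

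\begin{theorem}[Arbault and Erd\H{o}s, see {\cite{Arb52,BKR95}}]\label{thm:AE}
The union of an N-set and a countable set is an N-set.
\end{theorem}

Countable sets are permitted for the other three families too, and uncountable permitted sets exist under additional hypotheses such as CH (see~\cite{BKR95}). Arbault claimed an example of a perfect permitted set, but Bari found a gap in the argument. Elia\v{s}~\cite{Eli11} showed that permitted sets are in fact perfectly meager. His tool is the following improvement of a theorem of Erd\H{o}s, Kunen and Mauldin~\cite{EKM81}.

\begin{theorem}[{\cite{Eli11}}]
For every non-empty perfect $P\subseteq\Tor$ there is a Dirichlet set $D$ such that $P+D=\Tor$.
\end{theorem}

Consequently, ZFC does not provide a permitted set of size $\cfrak$. Since uncountable perfectly meager sets do exist in ZFC, this does not decide the next question. We know of no earlier answer to it.

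\begin{question}\label{q:perm}
Does ZFC prove that there is an uncountable permitted set?
\end{question}

BC does not settle the matter (Remark~\ref{rem:Mathias}). Our main result is a version of Elia\v{s}'s theorem for arbitrary uncountable sets.

\begin{teorema}\label{thm:A}
It is consistent with ZFC that, for both choices of $\Gor$ and for every uncountable $X\subseteq\Gor$, there is a Kronecker set $K\subseteq\Gor$ such that $X+K$ is not null.
\end{teorema}

The conclusion cannot be strengthened to $X+K=\Gor$, and its category analogue is false in ZFC (Proposition~\ref{prop:opt}). We derive a negative answer to Question~\ref{q:perm}, along with a general statement about additive ideals.

\begin{corolario}\label{cor:B}
The following hold in the model of Theorem~\ref{thm:A}.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\Iwf\subseteq\Nwf$ contains all Kronecker sets, then every $\Iwf$-additive set is countable.
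\item For each of the four families of Definition~\ref{def:thin}, every permitted set is countable.
\item BC.
\end{enumerate}
\end{corolario}

Behind these results is a homogeneity property of the model.

\begin{teorema}\label{thm:C}
In the same model, whenever $X,Y\subseteq\cantor$, $X$ is uncountable and $|Y|\leq\aleph_1$, there is a continuous surjective homomorphism $L\colon\cantor\to\cantor$ such that $Y\subseteq L[X]+\Fin$. Moreover, $L$ can be chosen so that $L[X]$ is not null.
\end{teorema}

So a translation invariant $\sigma$-ideal that is closed under continuous homomorphic images either has only countable members or contains every set of size $\aleph_1$. It also follows that a single member of the directed scheme of~\cite{CMR25} detects countability. Indeed, $\Mwf_I\subseteq\Nwf$ when $\sum_k2^{-|I_k|}<\infty$ by~\cite[Sec.~3]{CMR25}, so for such an $I$ a set is countable iff all its continuous homomorphic images lie in $\Mwf_I$. The second part of Theorem~\ref{thm:C} refines a theorem of Bartoszy\'nski and Shelah~\cite{BS01}, who obtained a model where every uncountable set has a non-null image under some continuous map.

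Cie\'slak~\cite{Cie26} has recently studied which of the Borel conjectures for $\NAwf$, $\MAwf$, $\SNwf$, $\SMwf$, $\langle\Ewf,\Mwf\rangle$ and $\Ewf^*$ can be separated. In our model the first four hold and the last two fail.

\begin{teorema}\label{thm:D}
The same model satisfies dBC in both groups, and $\cov(\Ewf)=\bfrak=\cfrak=\aleph_2$. In particular, it is consistent that BC and dBC hold while every subset of $\cantor$ of size $\aleph_1$ belongs to $\langle\Ewf,\Mwf\rangle\subseteq\Ewf^*$.
\end{teorema}

The consistency of BC${}+{}$dBC itself is the theorem of~\cite{GKSW14}, of which we obtain a short proof along the way. The new assertion in Theorem~\ref{thm:D} is its compatibility with a large $\cov(\Ewf)$.

The model comes from iterating Laver forcing with successor sets of positive upper density. In Section~\ref{s:forcing} we read the generic real as a sequence of characters, and show that it approximates any prescribed values at some point of each old uncountable set. The proof follows the pattern of Laver's argument~\cite{Lav76}, with Bessel's inequality in place of convergent subsequences. Section~\ref{s:pres} contains two preservation results, and the theorems above are proved in Section~\ref{s:con}. Our general reference for forcing is~\cite{BJ95}.

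\section{Laver forcing with positive density}\label{s:forcing}

We call $B\subseteq\omega$ \emph{positive} if $\limsup_N|B\cap2^N|/2^N>0$, where $2^N=\{0,\ldots,2^N-1\}$. The remaining sets are those of density zero, and they form an ideal containing the finite sets.

\begin{definition}
Let $\Sigma$ be the tree of finite sequences $u$ of positive integers such that $u(k+1)\geq2u(k)$ whenever $k+1<|u|$. The poset $\Lor$ consists of the subtrees $p\subseteq\Sigma$ having a node $\stem(p)$, comparable with all nodes of $p$, such that
\[\suc_p(u):=\set{n}{u\cat n\in p}\]
is positive for every $u\in p$ extending $\stem(p)$. The order is inclusion.

For $u\in p$, $p_u$ is the tree of nodes of $p$ comparable with $u$. We write $q\leq_0p$ if $q\leq p$ and the two stems are equal. The generic real, which is the union of the stems of the conditions in the generic filter, is denoted by $\ell$.
\end{definition}

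Since finitely many successors may be deleted at every node, $\ell$ dominates the ground model. We say that $q$ \emph{captures} an open dense $D\subseteq\Lor$ if $D\cap\set{q_u}{u\in q}$ is predense below $q$. The next two lemmas are standard for Laver forcing over a coideal, and we include the proofs for completeness.

\begin{lemma}\label{lem:pure}
Let $p\in\Lor$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For every open dense $D$, some $q\leq_0p$ captures $D$.
\item For every name $\tau$ for a member of a given finite set, some $q\leq_0p$ decides $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a node $u\supseteq\stem(p)$ of $p$ \emph{good} if some $q\leq_0p_u$ is as required. If $u$ has a positive set of good successors, then $u$ is good. In (a), take the union of their witnesses. In (b), first pass to a positive set of successors whose witnesses give $\tau$ the same value.

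Hence every bad node has a positive set of bad successors. If $\stem(p)$ were bad, there would be a $p'\leq_0p$ all of whose nodes extending the stem are bad. Take $r\leq p'$ in $D$, respectively deciding $\tau$. Then $r$ shows that $\stem(r)$ is good, a contradiction.
\end{proof}

\begin{definition}
A \emph{fusion system below $p$} consists of a condition $q\leq_0p$ and conditions $r_u\leq p$, for $u\in q$ extending $\stem(p)$, such that $\stem(r_u)=u$, $\suc_q(u)=\suc_{r_u}(u)$, and $r_{u\cat n}\leq r_u$ for all $n\in\suc_q(u)$.
\end{definition}

Fusion systems are built by recursion on the nodes: we choose any $r_{\stem(p)}\leq_0p$ and, once $r_u$ is known, any $r_{u\cat n}\leq_0(r_u)_{u\cat n}$ for $n\in\suc_{r_u}(u)$. Observe that $q_u\leq r_u$.

\begin{lemma}\label{lem:fusion}
Let $q$ and $\langle r_u\rangle$ form a fusion system, let $D$ be open dense, and suppose that, for some $k\geq|\stem(q)|$, $r_u$ captures $D$ for all $u\in q$ of length $k$. If $G\ni q$ is generic, then $r_{\ell\frestr j}\in D\cap G$ for all sufficiently large $j$.
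\end{lemma}
\begin{proof}
For $j\geq|\stem(q)|$ we have $q_{\ell\frestr j}\in G$, so $r_{\ell\frestr j}\in G$. There is a $v$ with $(r_{\ell\frestr k})_v\in D\cap G$, and then $v\subseteq\ell$. For $j\geq\max\{k,|v|\}$, the condition $r_{\ell\frestr j}$ extends $(r_{\ell\frestr k})_v$.
\end{proof}

In particular, $\Lor$ is proper. Given a countable elementary submodel $N$ and $p\in N$, choose all $r_u$ in $N$ and capture one open dense set of $N$ at each level. Then $q$ is $N$-generic.

The reason for working with positive density is the following equidistribution property.

\begin{lemma}\label{lem:equi}
Let $B\subseteq\omega$ be positive. Then all but countably many $x\in\Gor$ have the property that $\set{n\in B}{\chi_n(x)\in J}$ is positive for every non-empty open $J\subseteq\Sor$.
\end{lemma}
\begin{proof}
Fix a non-principal ultrafilter $U$ on $\omega$ such that $\lim_U|B\cap2^N|/2^N>0$. For bounded $a\colon\omega\to\mathbb{C}$, put
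\[\mathfrak m(a):=\lim_U2^{-N}\sum_{n<2^N}a(n).\]
Let $e_z(n):=\exp(2\pi i\chi_n(z))$. If $z\neq0$ then $\mathfrak m(e_z)=0$: in $\Tor$ the sums are bounded geometric sums, and in $\cantor$ they vanish as soon as $z\frestr N$ is non-zero. Since $e_z\overline{e_{z'}}=e_{z-z'}$, the functions $e_z$ are orthonormal for the form $\mathfrak m(a\overline{a'})$. By Bessel's inequality,
\[W:=\set{z\in\Gor}{\mathfrak m(1_Be_z)\neq0}\]
is countable.

If $\Gor=\cantor$, discard the points of $W$. If $\Gor=\Tor$, discard all $x$ such that $jx\in W$ for some integer $j\neq0$. In both cases only countably many points are lost. For any other $x$, the positive functional
\[\varphi\longmapsto\frac{\mathfrak m\big(n\mapsto1_B(n)\varphi(\chi_n(x))\big)}{\mathfrak m(1_B)}\]
on $C(\Sor)$ takes the value $1$ at the constant $1$ and vanishes at every non-trivial character of $\Sor$. So it is the Haar integral of $\Sor$. Apply it to a non-zero continuous $\varphi$ with $0\leq\varphi\leq1_J$. We find that $\set{n\in B}{\chi_n(x)\in J}$ has positive $\mathfrak m$-mean, so it is positive.
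\end{proof}

\begin{mainlemma}\label{lem:main}
Let $X\subseteq\Gor$ be uncountable. For $k<\omega$, let $\varepsilon_k>0$ and let $\Hwf_k$ be a finite set of functions from $X$ into $\Sor$. Then $\Lor$ forces that, for every $\seq{h_k}{k<\omega}\in\prod_k\Hwf_k$, there is some $x\in X$ such that
\[\|\chi_{\ell(k)}(x)-h_k(x)\|<\varepsilon_k\quad\text{for all but finitely many }k.\]
\end{mainlemma}
\begin{proof}
Let $p\in\Lor$ and let $\seq{\dot h_k}{k<\omega}$ be a name for a member of the product. By Lemma~\ref{lem:pure}~(b), there is a fusion system $q$, $\langle r_u\rangle$ below $p$ such that each $r_u$ forces $\dot h_{|u|}=h^u$ for some $h^u\in\Hwf_{|u|}$.

The tree $q$ is countable, so some $x\in X$ satisfies the conclusion of Lemma~\ref{lem:equi} for all the sets $\suc_q(u)$ with $u\supseteq\stem(q)$. For each such $u$, the set
\[\set{n\in\suc_q(u)}{\|\chi_n(x)-h^u(x)\|<\varepsilon_{|u|}}\]
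is positive. Keeping only these successors, we get a condition $q'\leq_0q$ that forces the required inequality for all $k\geq|\stem(q)|$.
\end{proof}

\section{Preservation results}\label{s:pres}

We use the first preservation theorem of Shelah (see also~\cite{Gol93}) in the form proved by Goldstern and Kellner~\cite{GK06}. Let $\seq{\mathrm R_m}{m<\omega}$ be an increasing sequence of arithmetical relations on $\baire$, with union $\mathrm R$. Say that $\eta\in\baire$ \emph{covers} $N$ if $f\mathrel{\mathrm R}\eta$ for all $f\in N\cap\baire$. Assume that every countable set is covered by some $\eta$, and that $\set{f}{f\mathrel{\mathrm R_m}\eta}$ is closed for all $m$ and $\eta$.

A decreasing sequence $\seq{p^i}{i<\omega}$ of conditions \emph{interprets} a name $\dot f$ for a member of $\baire$ as $f^*$ if $p^i\Vdash\dot f\frestr i=f^*\frestr i$ for all $i$.

\begin{definition}
A poset $\Por$ \emph{preserves} $\mathrm R$ if the following holds. Let $N\ni\Por$ be a countable elementary submodel of a large $H(\theta)$, let $\eta$ cover $N$, and let $\seq{p^i}{i<\omega}\in N$ interpret finitely many names $\dot f_e\in N$ as $f_e^*$ (for $e<d$). Then there is an $N$-generic $q\leq p^0$ which forces that $\eta$ covers $N[G]$, and that $f_e^*\mathrel{\mathrm R_m}\eta$ implies $\dot f_e\mathrel{\mathrm R_m}\eta$ for all $e<d$ and $m<\omega$.
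\end{definition}

\begin{theorem}[{\cite[Thm.~2.4]{GK06}}]\label{thm:GK}
A countable support iteration of proper posets preserving $\mathrm R$ has a dense subposet that preserves $\mathrm R$.
\end{theorem}

Consequently, in the extension by such an iteration, every countable subset of $\baire$ is covered by some $\eta$ from the ground model.

We apply this to two relations. For the first, let $b(k):=2^{k+1}$ and $\prod b:=\prod_kb(k)$. Each $f\in\baire$ codes the member $t_f$ of $\prod b$ given by $t_f(k):=f(k+1)\bmod b(k)$. Put
\[f\mathrel{\mathrm R^{\mathrm{eq}}_m}\eta\quad\text{iff}\quad t_f(k)=\eta(k)\text{ for some $k$ with }f(0)\leq k<m.\]
Then $\eta$ covers a model $N$ iff it agrees infinitely often with every member of $N\cap\prod b$.

\begin{lemma}\label{lem:eq}
$\Lor$ preserves $\mathrm R^{\mathrm{eq}}$.
\end{lemma}
\begin{proof}
Let $N$, $\eta$, $p^i$, $\dot f_e$ and $f_e^*$ be as in the definition. Since $f_e^*\in N$, there is a least $m_e$ with $f_e^*\mathrel{\mathrm R^{\mathrm{eq}}_{m_e}}\eta$, and this relation depends only on $f^*_e\frestr(m_e+1)$. So any $p:=p^i$ with $i$ large enough already forces the requirement on the $\dot f_e$.

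Let $\seq{D_k}{k<\omega}$ list the open dense sets in $N$. Let $\seq{\dot t_k}{k<\omega}$ list the names in $N$ for members of $\prod b$, each of them infinitely often. We build a fusion system below $p$ with all $r_u\in N$.

At a node $u$ of length $|\stem(p)|+k$, we have to choose $r_u\leq_0r$ for a given $r\in N$ with stem $u$. Working in $N$, use Lemma~\ref{lem:pure}~(b) to find $t^*\in\prod b$ and conditions $r^j\leq_0r$ such that $r^j\Vdash\dot t_k(j)=t^*(j)$ for all $j<\omega$. As $t^*\in N$, there is a $j\geq k$ with $t^*(j)=\eta(j)$. Let $r_u\leq_0r^j$ be a condition in $N$ that captures $D_k$.

The resulting $q$ is $N$-generic by Lemma~\ref{lem:fusion}, and it forces that each $\dot t_k$ agrees with $\eta$ at some $j\geq k$. Thus it forces that $\eta$ covers $N[G]$.
\end{proof}

For the second relation, let $\seq{C_{j,c}}{c<\omega}$ be a recursive list of the clopen subsets of $\cantor$ of measure at most $2^{-j}$. Write $C^f_j:=C_{j,f(j)}$ for $f\in\baire$. Let $y_\eta\in\cantor$ be $\eta$ reduced modulo $2$, and put
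\[f\mathrel{\mathrm R^{\mathrm{rd}}_m}\eta\quad\text{iff}\quad y_\eta\notin\bigcup_{j\geq m}C_j^f.\]
Every null set is contained in $\bigcap_m\bigcup_{j\geq m}C^f_j$ for some $f$, so $\eta$ covers a model $N$ iff $y_\eta$ is random over $N$.

Ordinary Laver forcing preserves this relation by a result going back to Judah and Shelah~\cite{JS90} (see~\cite[Sec.~7.3]{BJ95}). To treat $\Lor$, we first prove a Fubini property of its trees.

\begin{lemma}\label{lem:fubini}
Let $q\in\Lor$, and let $u$ and $v$ range over the nodes of $q$ extending its stem. Assume that $O_u\subseteq\cantor$ are Borel sets with $\Lb(O_u)\leq\delta$, and that $O_u\subseteq O_v$ whenever $u\subseteq v$. Then there are Borel sets $Z_u\supseteq O_u$ with $\Lb(Z_u)\leq\delta$ such that, for all $u$ and $y\in\cantor$,
\begin{equation}\label{eq:Z}
y\notin Z_u\ \text{ implies that }\ \set{n\in\suc_q(u)}{y\notin Z_{u\cat n}}\text{ is positive.}
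\end{equation}
\end{lemma}
\begin{proof}
Given Borel sets $\langle A_u\rangle$, let $A'_u$ be the Borel set of those $y$ for which $\set{n\in\suc_q(u)}{y\notin A_{u\cat n}}$ has density zero.

We claim that $\Lb(A'_u)\leq\delta$ if all $A_v$ have measure at most $\delta$. Choose $\varepsilon>0$ and an infinite set of $N$ with $|\suc_q(u)\cap2^N|\geq\varepsilon2^N$. For these $N$, let $g_N(y)$ be the proportion of the $n\in\suc_q(u)\cap2^N$ such that $y\in A_{u\cat n}$. Then $\int g_N\,d\Lb\leq\delta$, and $g_N\to1$ on $A'_u$. The claim follows by Fatou's lemma.

The operation $\langle A_u\rangle\mapsto\langle A'_u\rangle$ is monotone, and $O_u\subseteq O'_u$. Starting from $A^0_u:=O_u$, iterate it $\omega_1$ times, taking unions at limit steps. This produces increasing sequences $\seq{A^\xi_u}{\xi<\omega_1}$ of Borel sets of measure at most $\delta$. As there are countably many nodes, there is a $\xi$ for which
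\[Y:=\bigcup_u\big(A^{\xi+1}_u\smallsetminus A_u^\xi\big)\]
is null. Put $Z_u:=A_u^\xi\cup Y$. If $y\notin Z_u$, then $y\notin Y$ and $y\notin A_u^{\xi+1}$, which gives~\eqref{eq:Z}.
\end{proof}

This lemma concerns almost all reals, whereas we must deal with one prescribed random real. We bridge the gap by passing to a collapse of the model that keeps this real random. The device is taken from the theory of preservation of outer measure, see~\cite{KS05}.

\begin{lemma}\label{lem:keep}
Let $M$ be a countable transitive model of a large fragment of ZFC, let $\mathbb{Q}\in M$ be a poset, and let $y$ be random over $M$. Then there is a $\mathbb{Q}$-generic filter $g$ over $M$ such that $y$ is random over $M[g]$.
\end{lemma}
\begin{proof}
List the open dense subsets of $\mathbb Q$ in $M$ as $\seq{E_n}{n<\omega}$, and the names in $M$ for members of $\baire$ as $\seq{\dot a_e}{e<\omega}$. We construct numbers $i_0<i_1<\cdots$ and decreasing sequences $\bar s^n=\seq{s^n_i}{i<\omega}\in M$ such that, for $e<n$, $\bar s^n$ interprets $\dot a_e$ as some $a_e^n$ with
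\begin{equation}\label{eq:keep}
y\notin C_j^{a^n_e}\quad\text{for all }j\geq i_e.
\end{equation}

Let $\bar s^0$ be constant. Given $\bar s^n$, choose in $M$, for each $i$, a decreasing sequence $\bar s^{n,i}$ whose first term lies in $E_n$ and extends $s^n_i$, and which interprets $\dot a_e$ as some $a_e^{n,i}$ for every $e\leq n$. The set
\[U_i:=\bigcup_{e\leq n}\bigcup_{j\geq i}C_j^{a_e^{n,i}}\]
has measure at most $(n+1)2^{1-i}$, and $\seq{U_i}{i<\omega}$ is coded in $M$. Hence $y\notin U_i$ for all large $i$. Let $i_n$ be such an $i$, larger than the numbers chosen before, and set $\bar s^{n+1}:=\bar s^{n,i_n}$. For $e<n$ we have $a_e^{n+1}\frestr i_n=a_e^n\frestr i_n$, so~\eqref{eq:keep} is maintained.

The conditions $s_0^n$ generate a generic filter $g$. Since $s_0^{n+1}\leq s^n_{i_n}$, we have $\dot a_e[g]\frestr i_n=a_e^n\frestr i_n$ for $e<n$. Therefore $y\notin C_j^{\dot a_e[g]}$ for all $j\geq i_e$.
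\end{proof}

\begin{theorem}\label{thm:rd}
$\Lor$ preserves $\mathrm R^{\mathrm{rd}}$.
\end{theorem}
\begin{proof}
Let $N$, $\eta$, $p^i$, $\dot f_e$ and $f_e^*$ ($e<d$) be as in the definition, and put $y:=y_\eta$. Let $M$ be the transitive collapse of $N$. The collapse moves neither reals nor conditions of $\Lor$, and we use the same letters for dense sets and names in $N$ and for their images in $M$.

By Lemma~\ref{lem:keep}, there is a generic extension $M[g]$ over which $y$ is random, and which contains a list $\seq{D_k}{k<\omega}$ of the open dense subsets of $\Lor$ in $M$ and a list $\seq{\dot a_k}{k<\omega}$ of the nice $\Lor$-names in $M$ for members of $\baire$.

Work in $M[g]$. For each $i<\omega$, let $s_i:=\stem(p^i)$. Build a fusion system $q^i$, $\langle r^i_u\rangle$ below $p^i$ such that every $r_u^i$ belongs to $M$ and, according to $M$, captures $D_k$ when $|u|=|s_i|+k$. Let $O_u^i$ be the union of all sets $C_{j,c}$ such that, in $M$, either
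\begin{enumerate}[label=\normalfont(\roman*)]
\item $j\geq i$ and $r_u^i\Vdash\dot f_e(j)=c$ for some $e<d$, or
\item $j\geq i+k$ and $r_u^i\Vdash\dot a_k(j)=c$ for some $k<\omega$.
\end{enumerate}
These sets increase along $q^i$. A condition forces at most one value for each coordinate of a name, so
\[\Lb(O_u^i)\leq d\,2^{1-i}+\sum_{k<\omega}2^{1-i-k}=(d+2)2^{1-i}.\]
Let $\langle Z_u^i\rangle$ be given by Lemma~\ref{lem:fubini} with this bound. Then $\bigcap_iZ^i_{s_i}$ is a null set coded in $M[g]$.

Now return to $V$. Positivity is an arithmetical property, so each $q^i$ is a condition, and~\eqref{eq:Z} and the inclusions $O^i_u\subseteq Z^i_u$ remain true by $\Pi^1_1$ absoluteness. Since $y$ is random over $M[g]$, we can fix an $i$ with $y\notin Z^i_{s_i}$. By~\eqref{eq:Z}, there is a $q\leq_0q^i$ such that $y\notin Z^i_u$, and hence $y\notin O^i_u$, for all nodes $u\supseteq s_i$ of $q$.

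Let $G\ni q$ be generic over $V$. By elementarity and Lemma~\ref{lem:fusion}, every open dense set in $N$ contains $r^i_{\ell\frestr n}\in G\cap N$ for all large $n$. So $q$ is $N$-generic, and each value $\dot f_e(j)$ or $\dot a_k(j)$ is decided by some $r^i_{\ell\frestr n}$. As $y\notin O^i_{\ell\frestr n}$, we conclude that
\[y\notin C_j^{\dot a_k[G]}\ \text{ for }j\geq i+k,\qquad\text{and}\qquad y\notin C_j^{\dot f_e[G]}\ \text{ for }j\geq i.\]
The first statement shows that $\eta$ covers $N[G]$. Since $q\leq p^i$, we also have $\dot f_e[G]\frestr i=f_e^*\frestr i$. Together with the second statement, this shows that $f^*_e\mathrel{\mathrm R^{\mathrm{rd}}_m}\eta$ implies $\dot f_e[G]\mathrel{\mathrm R^{\mathrm{rd}}_m}\eta$.
\end{proof}

\section{Consistency results}\label{s:con}

Assume CH, and let $\seq{\Por_\alpha}{\alpha\leq\omega_2}$ be the countable support iteration of $\Lor$. Denote by $V_\alpha$ the $\Por_\alpha$-extension. We use the usual facts about iterations of proper posets of size $\cfrak$ (see~\cite{BJ95,Gol93}):
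\begin{itemize}
\item cardinals are preserved, and $\cfrak\leq\aleph_2$ in $V_{\omega_2}$;
\item every set of at most $\aleph_1$ reals in $V_{\omega_2}$ belongs to some $V_\alpha$ with $\alpha<\omega_2$;
\item $V_{\omega_2}$ is an extension of each $V_\alpha$ by a countable support iteration of $\Lor$.
\end{itemize}
Dominating reals are added at every step, so $\bfrak=\cfrak=\aleph_2$ in $V_{\omega_2}$. Theorem~\ref{thm:GK}, Lemma~\ref{lem:eq} and Theorem~\ref{thm:rd} yield the following.

\begin{fact}\label{fct:pres}
In $V_{\omega_2}$, for every $\alpha<\omega_2$:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\Gor\cap V_\alpha$ is not null;
\item every member of $\prod b$ agrees infinitely often with some member of $\prod b\cap V_\alpha$.
\end{enumerate}
\end{fact}

For $\Gor=\Tor$, part (a) follows from the case of $\cantor$ by using binary expansions.

In the proofs below we work in $V_{\omega_2}$. Given an uncountable $X\subseteq\Gor$, we may shrink it and assume that $|X|=\aleph_1$. We then fix $\alpha<\omega_2$ with $X\in V_\alpha$, and let $\ell\in V_{\alpha+1}$ be the generic real added over $V_\alpha$.

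\begin{proof}[Proof of Theorem~\ref{thm:A}]
Consider the countable set of all continuous maps $\cantor\to\Sor$ when $\Gor=\cantor$, and the countable set of piecewise linear maps $\Tor\to\Tor$ with rational data when $\Gor=\Tor$. This set is uniformly dense among the continuous maps $\Gor\to\Sor$. Let $\seq{\varphi_k}{k<\omega}\in V$ list each of its members infinitely often, and define the compact sets
\[K_m:=\set{z\in\Gor}{\|\chi_{\ell(k)}(z)-\varphi_k(z)\|\leq2^{-k}\text{ for all }k\geq m}.\]

Each $K_m$ is a Kronecker set. Indeed, any continuous $\varphi\colon K_m\to\Sor$ extends continuously to $\Gor$: in $\cantor$ use a retraction, and in $\Tor$ interpolate along a shortest arc on each component of the complement. The extension is the uniform limit of a subsequence $\seq{\varphi_{k_i}}{i<\omega}$. Then $\chi_{\ell(k_i)}\to\varphi$ uniformly on $K_m$.

We claim that
\begin{equation}\label{eq:cover}
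\Gor\cap V_{\alpha+1}\subseteq\bigcup_{m<\omega}(X+K_m).
\end{equation}
Put $\varepsilon_k:=2^{-k-2}$. In $V_\alpha$, choose a finite $\varepsilon_k$-dense set $\Theta_k\subseteq\Sor$. By uniform continuity of $\varphi_k$, also choose a finite $T_k\subseteq\Gor$ so dense that, for every $t\in\Gor$, some $\tau\in T_k$ satisfies
\begin{equation}\label{eq:net}
\|\varphi_k(\tau-x)-\varphi_k(t-x)\|\leq\varepsilon_k\quad\text{for all }x\in\Gor.
\end{equation}
Both properties persist in $V_{\alpha+1}$. Let $\Hwf_k$ consist of the functions $x\mapsto\vartheta-\varphi_k(\tau-x)$ on $X$, for $\vartheta\in\Theta_k$ and $\tau\in T_k$.

Let $t\in\Gor\cap V_{\alpha+1}$. In $V_{\alpha+1}$, pick $\tau_k\in T_k$ satisfying~\eqref{eq:net}, and $\vartheta_k\in\Theta_k$ with $\|\chi_{\ell(k)}(t)-\vartheta_k\|\leq\varepsilon_k$. Main Lemma~\ref{lem:main} gives an $x\in X$ such that
\[\|\vartheta_k-\varphi_k(\tau_k-x)-\chi_{\ell(k)}(x)\|<\varepsilon_k\]
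for all large $k$. Adding the three estimates, we get
\[\|\chi_{\ell(k)}(t-x)-\varphi_k(t-x)\|\leq3\varepsilon_k\leq2^{-k}\]
for those $k$. So $t-x\in K_m$ for some $m$, which proves~\eqref{eq:cover}.

By Fact~\ref{fct:pres}~(a), the left side of~\eqref{eq:cover} is not null in $V_{\omega_2}$. Hence $X+K_m$ is not null for some $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Part (a) is immediate from Theorem~\ref{thm:A}.

For (b), let $\Fwf$ be one of the four families. It contains every Dirichlet set, as one sees by passing to a subsequence along which the convergence is fast. Moreover, every member of $\Fwf$ lies in a subgroup of one of the forms
\[\set{x}{\|n_kx\|\to0}\qquad\text{or}\qquad\Big\{x\colon\sum_{n\geq1}r_n\|nx\|<\infty\Big\},\]
where $\sum_nr_n=\infty$. The first is null, and so is the second by the Denjoy--Luzin theorem. If $X$ is $\Fwf$-permitted and $K$ is a Kronecker set, then $X\cup K$, and therefore $X+K$, is contained in such a subgroup. So $X$ is countable by Theorem~\ref{thm:A}.

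For (c), we repeat the easy half of Pawlikowski's characterization of $\SNwf$~\cite{Paw96}. Let $X\in\SNwf$, let $K$ be compact and null, and let $\varepsilon>0$. Choose $\delta_n>0$ so that the closed $\delta_n$-neighborhood of $K$ has measure below $\varepsilon2^{-n}$. Covering $X$ by sets of diameters at most $\delta_n$, we see that $X+K$ has outer measure at most $2\varepsilon$. Thus $X+K$ is null for all Kronecker sets $K$, and $X$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $\alpha$ so that $Y\in V_\alpha$ as well. Define $L\colon\cantor\to\cantor$ by letting $L(x)(k)=0$ iff $\chi_{\ell(k)}(x)=0$. This is a continuous homomorphism. Since $\ell(k+1)\geq2\ell(k)$, the leading binary digits of the numbers $\ell(k)$ occur at strictly increasing positions. So the equation $L(x)=y$ can be solved recursively for any $y$, and $L$ is onto.

Apply Main Lemma~\ref{lem:main} with $\varepsilon_k=\frac14$ and with $\Hwf_k$ consisting of the two constant functions. It gives
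\begin{equation}\label{eq:onto}
\cantor\cap V_{\alpha+1}\subseteq L[X]+\Fin.
\end{equation}
Hence $Y\subseteq L[X]+\Fin$. Since $\Fin$ is countable, $L[X]$ is not null by Fact~\ref{fct:pres}~(a).
\end{proof}

We need one more observation, which is well known.

\begin{fact}\label{fct:meager}
Let $X,F\subseteq\cantor$, where $|X|<\bfrak$ and $F$ is $F_\sigma$. If $X+F+\Fin\neq\cantor$, then $X+F$ is meager.
\end{fact}
\begin{proof}
The hypothesis provides a coset $\set{t_n}{n<\omega}$ of $\Fin$ disjoint from $X+F$. Write $F=\bigcup_iF_i$ with each $F_i$ closed. For $x\in X$ and $i<\omega$, choose $g_{x,i}\in\baire$ such that the cylinder $[t_n\frestr g_{x,i}(n)]$ misses $x+F_i$ for all $n$. If $g$ dominates all the $g_{x,i}$, then $\bigcap_m\bigcup_{n\geq m}[t_n\frestr g(n)]$ is a dense $G_\delta$ set disjoint from $X+F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For dBC, we find a null set $Z$ with $X+Z=\Gor$.

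Suppose first that $\Gor=\cantor$, and let $L$ be as in the previous proof. Let $\seq{I_k}{k<\omega}$ be the interval partition with $|I_k|=k+1$, so that $\cantor$ is identified with $\prod b$ by cutting along it. Set
\[Z:=\set{z}{L(z)\frestr I_k\text{ is identically }0\text{ for infinitely many }k}.\]
As a continuous surjective homomorphism, $L$ preserves Haar measure, so $Z$ is null by the Borel--Cantelli lemma. Given $t\in\cantor$, Fact~\ref{fct:pres}~(b) yields a $y\in\cantor\cap V_{\alpha+1}$ that agrees with $L(t)$ on infinitely many $I_k$. By~\eqref{eq:onto}, $y$ is eventually equal to $L(x)$ for some $x\in X$. Then $t-x\in Z$.

For $\Gor=\Tor$, use the null set
\[Z:=\set{z}{\|\ell(k)z\|\leq2^{-k}\text{ for infinitely many }k}.\]
Given $t\in\Tor$, choose $\tilde t\in\prod b$ with $\|\ell(k)t-\tilde t(k)/b(k)\|\leq1/b(k)$ for all $k$. Some $y\in\prod b\cap V_{\alpha+1}$ agrees infinitely often with $\tilde t$. Main Lemma~\ref{lem:main}, applied to the constant functions with values $i/b(k)$ for $i<b(k)$, gives an $x\in X$ with $\|\ell(k)x-y(k)/b(k)\|<1/b(k)$ for all large $k$. Again $t-x\in Z$.

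We turn to $\cov(\Ewf)$. For $2^N\leq n<2^{N+1}$, let $\sigma(n)$ be the string of the first $N$ binary digits $n_0,\ldots,n_{N-1}$ of $n$. Let $z\in\cantor$ be the concatenation of the strings $\sigma(\ell(k))$, where $\ell$ is $\Lor$-generic. If $F$ is a closed null set in the ground model and $\rho$ is a finite string, then only $o(2^N)$ strings $\sigma$ of length $N$ satisfy $[\rho\cat\sigma]\cap F\neq\emptyset$. So
\[\set{n}{[\rho\cat\sigma(n)]\cap F\neq\emptyset}\]
has density zero. It follows that any condition can be made to force $z\notin F$ by extending its stem by one step. Any $\aleph_1$ closed null sets of $V_{\omega_2}$ are coded in some $V_\alpha$, and the real $z$ added at that stage avoids all of them. Thus $\cov(\Ewf)=\aleph_2$.

Finally, let $|X|=\aleph_1$ and let $F$ be an $F_\sigma$ null set. Then $X+F+\Fin$ is a union of at most $\aleph_1$ closed null sets, so it is not $\cantor$. Since $\bfrak=\aleph_2$, $X+F$ is meager by Fact~\ref{fct:meager}.
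\end{proof}

We finish by showing that two natural strengthenings of Theorem~\ref{thm:A} are impossible.

\begin{prop}\label{prop:opt}
ZFC proves that there is an uncountable $X\subseteq\cantor$ such that $X+K$ is meager, and in particular different from $\cantor$, for every Dirichlet set $K$.
\end{prop}
\begin{proof}
A Dirichlet set $K\subseteq\cantor$ is annihilated by infinitely many characters, so it lies in a closed subgroup $H$ of infinite index. This subgroup is nowhere dense, and $H+\Fin$ has index $\cfrak$.

If $\bfrak=\aleph_1$, there is an uncountable meager-additive set by a theorem of Bartoszy\'nski~\cite{Bar03}, and it is as required. If $\bfrak>\aleph_1$, let $X$ be any set of size $\aleph_1$. Then $|X|<\cfrak$, so $X+H+\Fin\neq\cantor$, and Fact~\ref{fct:meager} applies.
\end{proof}

\begin{remark}\label{rem:Mathias}
The statement in Theorem~\ref{thm:A} is strictly stronger than BC. In the Mathias model, BC holds and the splitting number is $\aleph_2$ (see~\cite{BJ95}), so $\Tor^{\aleph_1}$ is sequentially compact. Let $X\subseteq\Tor$ have size $\aleph_1$, and let $A$ be an Arbault set witnessed by $\langle n_k\rangle$. After passing to a subsequence, we may assume that $\langle n_kx\rangle$ converges for all $x\in X$ and that the differences $n_{k+1}-n_k$ increase. These differences witness that $X\cup A$ is an Arbault set. So, in that model, every set of size $\aleph_1$ is permitted for the Arbault sets.
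\end{remark}

Our construction gives $\cfrak=\aleph_2$, and it treats only the two classical groups. We leave the following problems open.

\begin{question}
Is the statement in Theorem~\ref{thm:A} consistent with $\cfrak>\aleph_2$?
\end{question}

\begin{question}
Is it consistent that, for every proper translation invariant ccc $\sigma$-ideal $\Iwf$ on $\cantor$ with a Borel base, all $\Iwf$-additive sets are countable?
\end{question}

\end{document}
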